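\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Thermodynamical Formalism and Smoothness of Dimension in the Bifurcation Locus of Entire Functions}
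\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Urba\'nski proved that pressure and hyperbolic dimension are real-analytic in families of hyperbolic transcendental functions of balanced growth. We show that for entire functions this regularity persists, in $C^\infty$ form, at parameters that are neither hyperbolic nor stable. We allow every singular value either to be attracted by a cycle or to escape at the full speed permitted by the order. On any compact parameter set where this happens uniformly, the pressure, the hyperbolic dimension and the Gibbs averages of real-analytic observables are restrictions of $C^\infty$ functions.

In the family $\la\sin z$ the theorem applies to almost every parameter with escaping critical values. These parameters form a set of density one at infinity. The hyperbolic dimension is discontinuous at almost all of them, and yet it agrees with a $C^\infty$ function outside a subset of arbitrarily small area. In the family $\la e^z$ we obtain that the hyperbolic dimension is $C^\infty$ on $(1/e,\infty)$, where it was known to be continuous.
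\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

For hyperbolic rational maps the link between thermodynamics and geometry is classical. The Hausdorff dimension of the Julia set is the zero of a pressure function \cite{Bo}, and it depends real-analytically on the map \cite{R2}.

The Julia set of a transcendental function is often too large to carry such information. For $\la e^z$ and $\la\sin z$ its dimension is always two \cite{McM1}. The zero of the pressure is instead the dimension of the radial Julia set, also called the hyperbolic dimension. Urba\'nski and Zdunik \cite{UZ1} proved that it is real-analytic for hyperbolic exponential maps. Mayer and Urba\'nski \cite{MU1,MU2} combined a change of metric with Nevanlinna theory and obtained the whole formalism, analytic dependence included, for hyperbolic functions of finite order with balanced derivative growth. It has since been shown that Bowen's formula needs no hyperbolicity \cite{BKZ2}, and that analyticity can fail for hyperbolic entire functions in general \cite{MZ}.

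These analyticity theorems all rest on stability: a holomorphic motion carries the nearby maps to a single dynamical system. In the bifurcation locus there is no such motion, and the dimension is typically discontinuous \cite{Sh}. One can still ask for regularity in the sense of Whitney, that is, along a large set of parameters. This is the form in which the linear response problem is posed for unstable systems; see \cite{Ba}. For transversal families of unimodal maps, Baladi, Benedicks and Schnellmann \cite{BBS} found the H\"older exponent $1/2$ in place of differentiability. In transcendental dynamics the closest result is due to Urba\'nski and Zdunik \cite{UZ2}. They constructed conformal and invariant measures for exponential maps whose singular value escapes fast, and proved that the hyperbolic dimension of $\la e^z$ lies in $(1,2)$ and is continuous for $\la>1/e$. At the parabolic boundary of the stable region a one-sided $C^1$ theorem is proved in \cite{HUZ}.

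In this paper we prove differentiability of all orders. We consider families of entire functions with finitely many singular values and balanced growth of order $\rho$. We ask that each singular orbit $(a_n)$ either converge to an attracting cycle or tend to infinity with
$$\frac{\log\log|a_{n+1}|}{\log|a_n|}\longrightarrow\rho .$$
Our main result, Theorem~\ref{main}, says that on every compact parameter set where this holds uniformly, \emph{the pressure, the hyperbolic dimension and the Gibbs averages of real-analytic observables are restrictions of $C^\infty$ functions}.

The hypothesis is typical among escaping parameters of the sine family. By Theorem~\ref{sine}, the parameters whose critical values escape fill the disk $|\la|<R$ up to area $O(R\log R)$, and almost all of them satisfy it. Each is a limit of parameters whose hyperbolic dimension tends to two, while its own dimension is almost surely less than two. Nevertheless, after removing a set of arbitrarily small area, the dimension is $C^\infty$ on them. To our knowledge this is the first holomorphic family in which dimension and Gibbs states are shown to be infinitely differentiable on a positive measure subset of the bifurcation locus. We also obtain that the hyperbolic dimension of $\la e^z$ is $C^\infty$ on $(1/e,\infty)$ (Corollary~\ref{exp}), although no two of these maps are conjugate \cite{DG}.

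The reason for the smoothness is a competition between two scales. Inverse branches that pass near $a_n$ have total weight at most a negative power of $|a_n|$. But $a_n$ lies so deep in the region where $f$ is large that a perturbation of size $|a_n|^{-o(1)}$ is needed to disturb the heavier ones among them. The upshot is that a perturbation of size $\delta$ destroys branches of total weight $O(\delta^N)$, for every $N$.

We do not decide whether the dimension is real-analytic on $(1/e,\infty)$, nor whether the speed condition is necessary. Functions with poles are not treated. The measures we study are geometric Gibbs states, not physical measures.

Chapter~2 contains the definitions and the main theorem. Chapter~3 provides distortion estimates and the bound for Borel sums, following the approach of \cite{MU2}. Chapter~4 constructs weight functions with poles of arbitrary order along the postsingular set and derives exponential recurrence. The passage from a drift inequality to recurrence is borrowed from Markov chain theory \cite{MT}. Chapter~5 builds a return operator and verifies Whitney's conditions for it. Inducing is used much as in \cite{PR}, but nice sets are replaced by a smooth stopping rule, which needs no conjugacy. The function space is of the kind introduced in \cite{R1}. Chapter~6 completes the proof, and Chapter~7 treats the exponential and sine families.

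\chapter{Balanced families}

\section{Growth conditions}

We write $D(z,r)$ for a Euclidean disk, $S(f)$ for the set of finite singular values of $f$, and
$$\jb z=(1+|z|^2)^{1/2},\qquad \ell(z)=\log(e+|z|).$$
Derivatives in the metric $d\sigma=|dz|/\jb z$ are denoted by $|f'(z)|_\sigma=|f'(z)|\jb z/\jb{f(z)}$.

\begin{dfn}[Balanced family]
Let $\Lambda\subset\C^d$ be open. A holomorphic family $(f_\la)_{\la\in\Lambda}$ of transcendental entire functions with finitely many singular values is \emph{balanced of order $\rho>0$} if every $\la^*\in\Lambda$ is the center of a ball on which the following hold.
\begin{enumerate}
\item[(a)] There are holomorphic motions $\Phi_\la,\Psi_\la$ of $\C$, based at $\la^*$, with $f_\la\circ\Phi_\la=\Psi_\la\circ f_{\la^*}$.
\item[(b)] There are $K,R>0$ such that
\begin{equation}\label{bal}
K^{-1}|z|^{\rho-1}\le\left|\frac{f_\la'(z)}{f_\la(z)}\right|\le K|z|^{\rho-1}\qquad\text{whenever }|f_\la(z)|\ge R.
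\end{equation}
\end{enumerate}
\end{dfn}

Condition (a) says that the family is natural in the sense of \cite{EL}. The singular values of $f_\la$ are then $v(\la)=\Psi_\la(v)$, $v\in S(f_{\la^*})$. Condition (b) is the balanced growth condition of \cite{MU2} with $\alpha_1=\rho-1$ and $\alpha_2\equiv1$, required where $f_\la$ is large. Integrating it gives $\log|f_\la(z)|\le C\jb z^\rho$.

\section{Classical families}

The functions $e^z$, $\sin z$, $\cos\sqrt z$, $p(z)e^{q(z)}$ and $p(\sin q(z))$, with non-constant polynomials $p,q$, have finitely many singular values and satisfy \eqref{bal}. Composing any of them on both sides with affine automorphisms that depend holomorphically on $\la$ gives a balanced family. This includes $\la e^z$, $\la\sin z$ and $ae^z+be^{-z}$.

\section{Escaping singular values}

\begin{dfn}[Full speed]
An orbit $(a_n)$ \emph{escapes at full speed} if
\begin{equation}\label{speed}
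a_n\to\infty\qquad\text{and}\qquad\frac{\log\log|a_{n+1}|}{\log|a_n|}\to\rho .
\end{equation}
\end{dfn}

\begin{dfn}[Settled set]
A compact set $E\subset\Lambda$ is \emph{settled} if, for every $\la^*\in E$ and every $v\in S(f_{\la^*})$, one of the following holds.
\begin{enumerate}
\item[(i)] The orbit of $v$ converges to an attracting cycle of $f_{\la^*}$.
\item[(ii)] The orbits $a_n=f_\la^n(v(\la))$ satisfy \eqref{speed} uniformly for $\la\in E$ near $\la^*$.
\end{enumerate}
\end{dfn}

The \emph{radial Julia set} $\cJ_r(f)$ consists of the points $z$ in the Julia set $\cJ(f)$ such that, for some $r>0$ and infinitely many $n$, the spherical disk of radius $r$ about $f^n(z)$ pulls back univalently to $z$. We put
$$h(\la)=\HD(\cJ_r(f_\la)).$$

\begin{fact}[{\cite[Theorem A]{BKZ2}, \cite{BKZ1}}]\label{bkz}
Let $f$ be a transcendental entire function with $S(f)$ finite, and let ${}^*$ denote the spherical derivative. For $t>0$ the limit
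$$P^*(t)=\lim_{n\to\infty}\frac1n\log\sum_{z\in f^{-n}(w)}|(f^n)^*(z)|^{-t}$$
exists, possibly equal to $+\infty$, and is the same for all $w$ outside a set of Hausdorff dimension zero. Moreover $\HD(\cJ_r(f))=\inf\{t>0:P^*(t)\le0\}$. This number equals the supremum of the dimensions of the compact hyperbolic sets of $f$, and it is greater than $1$.
\end{fact}

The transfer operator of $f=f_\la$ is
$$\cL_tu(w)=\sum_{f(z)=w}|f'(z)|_\sigma^{-t}u(z).$$
We call a function \emph{smooth on $E$} if it is the restriction of a $C^\infty$ function on $\Lambda$, and similarly for $E\times(1,\infty)$.

\begin{thm}\label{main}
Let $(f_\la)$ be a balanced family and let $E\subset\Lambda$ be settled. Let $\la\in E$ and $t>1$, and let $w$ lie outside the closure of the postsingular set of $f=f_\la$.
\begin{enumerate}
\item The pressure $P(\la,t)=\lim\frac1n\log\cL_t^n\one(w)$ exists, is finite and does not depend on $w$. It is real-analytic and strictly decreasing in $t$. Its zero is $h(\la)$, and $1<h(\la)<2$.
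\item The measures
$$\nu_n=\frac1{\cL_t^n\one(w)}\sum_{z\in f^{-n}(w)}|(f^n)'(z)|_\sigma^{-t}\;\frac1n\sum_{k=0}^{n-1}\delta_{f^k(z)}$$
converge weakly to an $f$-invariant probability measure $\mu_{\la,t}$ on $\C$ that does not depend on $w$. We call it the \emph{Gibbs state}.
\item The function $h$ is smooth on $E$. The functions $P(\la,t)$ and $\int g\,d\mu_{\la,t}$ are smooth on $E\times(1,\infty)$, for every real-analytic function $g:\hat\C\to\mathbb R$.
\end{enumerate}
\end{thm}

Chapters 3 to 6 are devoted to the proof.

\chapter{Distortion properties and Borel sums}

\section{Preliminaries}

By a partition of unity it suffices to prove (3) locally. We fix $\la^*\in E$, a compact interval $T\subset(1,\infty)$ and a small closed ball $U$ centered at $\la^*$. We shall shrink $U$ finitely many times. Put $E_U=E\cap U$. \emph{All constants are uniform in $\la\in E_U$ and $t\in T$}, and we often write $f$ for $f_\la$. We enlarge $R$ so that $S(f)\cup f(S(f))\subset D(0,R/2)$ and so that $|f(z)|\ge R$ implies $|z|\ge1$.

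Let $A$ be a union of small disjoint closed disks about the points of those attracting cycles of $f_{\la^*}$ that attract singular values. Choose the radii and $U$ so that $f_\la(A)\subset\operatorname{int}A$ for $\la\in U$, and so that the attracted singular values enter $A$ in bounded time. The set $A$ may be empty, and it can be chosen to miss a given point $w$ as in Theorem~\ref{main}. Put
$$\cP=\cP_\la=A\cup\bigcup_{n\ge0}f^n(S(f)),\qquad X=X_\la=\C\setminus\cP .$$
Since the escape is uniform, any disk contains a bounded number of points of $\cP\setminus A$. So $X$ is a domain, and $\dist(z,\cP_\la)$ is continuous on $E_U\times\C$. Moreover $f^{-1}(X)\subset X$, and every $f^n$ is a covering over $X$.

For $z\in X$ define
$$d(z)=\frac{\dist(z,\cP)}{C_0\jb z},\qquad \om(z)=\frac{\ell(z)^4}{d(z)},$$
where $C_0\ge1$ is chosen so that $d\le1$. Then $\om\ge1$, and for every $B$ the set $\{(\la,z):\la\in E_U,\ \om_\la(z)\le B\}$ is compact.

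\section{Distortion properties}

\begin{lem}\label{koebe}
Let $w\in X$ and $z\in f^{-n}(w)$. The inverse branch $\varphi$ sending $w$ to $z$ satisfies
\begin{equation}\label{k48}
|\varphi'|\le48\,\frac{\dist(z,\cP)}{\dist(w,\cP)}\qquad\text{on }D\bigl(w,\tfrac12\dist(w,\cP)\bigr),
\end{equation}
and
\begin{equation}\label{k1}
d(w)\le4\,|(f^n)'(z)|_\sigma\,d(z).
\end{equation}
For every $B$ there is $C$ such that
\begin{equation}\label{harnack}
\cL_t^n\one(w)\le C\,\cL_t^n\one(w')\qquad\text{if }\om(w),\om(w')\le B,\ n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The branch $\varphi$ is univalent on $D(w,\dist(w,\cP))$ and omits $\cP$. Koebe's theorems give \eqref{k48} and \eqref{k1}. They also bound $|\varphi''/\varphi'|$ and $|\varphi'|/\jb\varphi$ by $C/\dist(\cdot,\cP)$. Hence the gradient of $\log|(f^n)'\circ\varphi|_\sigma$ is at most $C/\dist(\cdot,\cP)$. By compactness, $w$ and $w'$ can be joined in $X$ by a path along which the integral of this bound is at most a constant depending on $B$. Continuing all branches along the path gives \eqref{harnack}.
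\end{proof}

\begin{lem}\label{growth}
There is $q\ge1$ such that, whenever $w=f(z)\in X$,
$$C^{-1}d(w)^q\le\frac{|f'(z)|_\sigma}{\jb z^\rho}\le C\,d(w)^{-q}.$$
If $|w|\ge R$, then $|f'(z)|_\sigma\asymp\jb z^\rho$.
\end{lem}

\begin{proof}
The last assertion is \eqref{bal}, so let $|w|<R$. The set $S'=S(f)\cup f(S(f))\subset\cP$ has bounded cardinality. Hence some ray $\zeta(s)=w+se^{i\vartheta}$ makes a definite angle with the directions from $w$ to all points of $S'$. Along it $\dist(\zeta(s),S')\ge C^{-1}\max\{s,d(w)\}$.

Continue the branch $\varphi$ of $f^{-1}$ with $\varphi(w)=z$ along the ray until $|\zeta|=R$. On $D(\zeta,\dist(\zeta,S'))$ it is univalent and omits the non-empty bounded set $S(f)$. So $|\varphi''/\varphi'|$ and $|\varphi'|/\jb\varphi$ are at most $C/\dist(\zeta,S')$. Therefore $\log|\varphi'|$ and $\log\jb\varphi$ vary by at most $C(1+\log(1/d(w)))$ along the segment. Now apply \eqref{bal} at its endpoint.
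\end{proof}

\begin{lem}[Borel sums]\label{borel}
For $u>\rho$ we have $\sum_{f(z)=w}\jb z^{-u}\le C_u$ for all $w\in\C$.
\end{lem}

\begin{proof}
Fix two points at which $f_{\la^*}$ takes different values. If $U$ is small, one of them, say $z_0$, satisfies $|f(z_0)-w|\ge C^{-1}\jb w$. Jensen's formula and $\log|f|\le C\jb z^\rho$ show that $f-w$ has at most $Cr^\rho$ zeros in $D(z_0,r)$ for $r\ge1$. Sum over dyadic annuli.
\end{proof}

\begin{lem}\label{motion}
Let $\la_0\in U$, and replace $\Phi_\la,\Psi_\la$ by the motions $\Phi_\la\circ\Phi_{\la_0}^{-1}$, $\Psi_\la\circ\Psi_{\la_0}^{-1}$ based at $\la_0$. If $|\la-\la_0|\ell(z)$ is small enough, then each of $\Phi_\la^{\pm1},\Psi_\la^{\pm1}$ moves $z$ by at most $C|\la-\la_0|\jb z\ell(z)$.
\end{lem}

\begin{proof}
For $x\ne0,1$ the function $\la\mapsto(\Phi_\la(x)-\Phi_\la(0))/(\Phi_\la(1)-\Phi_\la(0))$ omits $0$ and $1$. The hyperbolic density of $\C\setminus\{0,1\}$ at $u$ is at least $1/(C\jb u\ell(u))$. By the Schwarz lemma every trajectory $z(\la)$ of the motion satisfies $|\partial z/\partial\la|\le C\jb z\ell(z)$ near $U$. Integrate along the segment from $\la_0$ to $\la$, forwards or backwards. The same argument applies to $\Psi$.
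\end{proof}

\section{A reference disk}

Fix a non-periodic point $c\in\cJ(f_{\la^*})\cap X_{\la^*}$. Choose $r_0>0$ with $D(c,r_0)\subset X_\la$ for all $\la\in E_U$.

\begin{lem}\label{disk}
If $r$ and $U$ are small enough, every branch $\varphi$ of $f^{-n}$ on $D(c,r_0)$ with $n\ge1$ and $\varphi(c)\in D(c,2r)$ satisfies $|\varphi'|\le1/16$ on $D(c,r_0/2)$.
\end{lem}

\begin{proof}
Otherwise there are $\la_k\to\la^*$ and branches $\varphi_k$ of $f_{\la_k}^{-n_k}$ with $\varphi_k(c)\to c$ and $|\varphi_k'(c)|\ge1/200$. Since $c$ is not periodic, $n_k\to\infty$. By Koebe's theorem, $f_{\la_k}^{n_k}$ maps a fixed disk about $c$ into $D(c,r_0)$. This disk contains a repelling periodic point of $f_{\la^*}$. At its continuation the derivative of $f_{\la_k}^{n_k}$ tends to infinity, which contradicts Cauchy's estimate.
\end{proof}

Let $g$ be a real-analytic function on $\hat\C$, not identically zero. There is a bounded holomorphic function $\hat g(x,y)$, defined when the spherical distance from $x$ to $\bar y$ is less than some $\e_g>0$, with $\hat g(x,\bar x)=g(x)$. We fix $r\le10^{-6}r_0$ as in Lemma~\ref{disk}, and so small that $r/r_0$ is small compared with $\e_g/C_0$. Put
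$$D_0=D(c,r/4).$$
We shrink $U$ so that $D_0$ contains a repelling periodic point that moves holomorphically over $U$.

\chapter{Perron--Frobenius operators and topological pressure}

\section{Weight functions}

Fix an integer $N_0\ge q\max T+1$. The following proposition is the only place where the rate in \eqref{speed} is used.

\begin{prop}\label{drift}
Let $N\ge N_0$ and $\eta>0$. For each $\la\in E_U$ there is a function $W\asymp\om^N$ on $X$ such that
$$\cL_tW\le\eta W+C\,\om^{N_0-1}.$$
The constants depend on $N$ and $\eta$. In particular $\cL_t\om^N\le C_N\om^N$.
\end{prop}

\begin{proof}
Choose $\kappa\in(0,\rho)$ with $2\kappa N<\rho(\min T-1)$. Let $w\in X$. With a large $R_1$ and a small $\delta$ to be chosen, divide the preimages $z$ of $w$ into three classes:
\begin{enumerate}
\item[(I)] $|z|>R_1$ and $d(z)<\jb z^{-\kappa}$;
\item[(II)] $|z|\le R_1$ and $d(z)<\delta$;
\item[(III)] all other preimages.
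\end{enumerate}

\emph{Class} (I). There is $a\in\cP$ with $|z-a|\le C|z|^{1-\kappa}$. If $R_1$ is large, $a$ is a late point of an escaping singular orbit, and \eqref{speed} gives $\log|f(a)|\ge|a|^{\rho-\kappa/2}$. By \eqref{bal}, the function $\log\max\{|f|,R\}$ varies by at most $C|z|^{\rho-\kappa}$ between $a$ and $z$. Hence
$$\log|w|\ge|z|^{\rho/2},$$
and in particular $|w|>\max\{R,R_1\}$. It follows that $|f'(z)|_\sigma\asymp\jb z^\rho\le C\ell(w)^2$ and $\ell(z)^4\le C\ell(w)$. By \eqref{k1},
$$\om(z)\le\frac{C\ell(w)^3}{d(w)}=\frac{C\om(w)}{\ell(w)}\le CR_1^{-\rho/2}\om(w).$$
By Lemma~\ref{borel} we can fix $R_1$ so large that
\begin{equation}\label{c1}
\sum_{\rm(I)}|f'(z)|_\sigma^{-t}\om(z)^N\le\frac\eta2\,\om(w)^N .
\end{equation}

\emph{Class} (II). There are boundedly many such $z$, and \eqref{k1} gives $\om(z)\le C|f'(z)|_\sigma\,\om(w)$. Since $N\ge t$ and $|f'|_\sigma$ is bounded for $|z|\le R_1$,
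\begin{equation}\label{c2}
\sum_{\rm(II)}|f'(z)|_\sigma^{-t}\om(z)^N\le C_1\om(w)^N,
\end{equation}
with $C_1$ independent of $\delta$.

There is $m$ such that every point of $\cP\cap\overline D(0,R_1+1)$ enters $f(A)$ or leaves $D(0,R_1+1)$ within $m$ steps. By uniform continuity we can fix $\delta$ so that every $z$ of class (II) enters $A$ or leaves $\overline D(0,R_1)$ within $m$ steps. For $z\in X$ let $\tau(z)$ be the least $j\ge0$ with $f^j(z)\in A$ or $|f^j(z)|>R_1$. Put $\tau(z)=m$ if there is no such $j\le m$. Define
$$W=\Gamma^{-\tau}\om^N,\qquad\Gamma=\max\{1,2C_1/\eta\}.$$
In class (I) we have $\tau(z)=\tau(w)=0$, and in class (II) we have $\tau(z)=\tau(w)+1$. By \eqref{c1} and \eqref{c2}, these two classes contribute at most $\eta W(w)$ to $\cL_tW(w)$.

\emph{Class} (III). Here $\om(z)\le C\jb z^{2\kappa}$. By Lemmas~\ref{growth} and~\ref{borel} the contribution is at most
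$$C\,d(w)^{-qt}\sum_{f(z)=w}\jb z^{-\rho t+2\kappa N}\le C\,\om(w)^{N_0-1}.\qedhere$$
\end{proof}

\section{Topological pressure and recurrence}

For the moment we define
$$P=P(\la,t)=\limsup_{n\to\infty}\frac1n\log\cL_t^n\one(w),\qquad w\in X .$$
By \eqref{harnack} this does not depend on $w$, and by H\"older's inequality it is convex in $t$. It is bounded above by Proposition~\ref{drift}. It is bounded below, by some $p_0$, because of the periodic point in $D_0$. The operator
$$\cK u=\cL_t(\one_{\C\setminus D_0}\,u)$$
counts the backward orbits that avoid $D_0$.

\begin{prop}\label{gap}
There is $\gamma>0$ such that for every $N\ge N_0$ and $n\ge0$,
$$\cK^n\om^N\le C_N\,e^{n(P-\gamma)}\om^N .$$
\end{prop}

\begin{proof}
Let $W$ be given by Proposition~\ref{drift} for $N=N_0$ and $\eta=e^{p_0}/4$. For a large $B$, the set $Q=\{\om\le B\}$ contains $D_0$, and for $s\in(P,P+1]$,
\begin{equation}\label{dr}
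e^{-s}\cL_tW\le\tfrac12W+C\one_Q .
\end{equation}
No constant below depends on $s$. Let $\psi$ be the function $\sum_ne^{-ns}\cL_t^n\one$ divided by its value at $c$. Then $e^{-s}\cL_t\psi\le\psi$, and $\psi\asymp1$ on $Q$ by \eqref{harnack}. The partial sums $\psi_n$ of $\psi$ satisfy $\psi_{n+1}\le1+e^{-s}\cL_t\psi_n$. Using this and \eqref{dr} outside $Q$, we get $\psi_n\le CW$ by induction. Thus $\psi\le CW$.

The disk $D_0$ meets the Julia set, so its forward images omit at most one point of $\C$. Every $w\in X$ has infinitely many preimages, and therefore has an iterated preimage in $D_0$. By compactness there is $m$ such that every $w\in Q$ has a point $z\in f^{-j}(w)\cap D_0$ with $1\le j\le m$ and $|(f^j)'(z)|_\sigma\le C$. Put $K_s=e^{-s}\cK$. The sequence $K_s^n\psi$ decreases, and $K_s^j\psi(w)$ lacks the term of $z$. Hence
$$K_s^m\psi\le\psi-C^{-1}\one_Q .$$
Applying $K_s^n$ and summing over $n$ gives $\sum_nK_s^n\one_Q\le Cm\psi\le CW$. By \eqref{dr}, the function $V=\sum_nK_s^nW$ then satisfies $W\le V\le C_2W$. So $K_sV=V-W\le(1-1/C_2)V$. Letting $s\searrow P$ proves the claim for $N=N_0$.

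For $N>N_0$, take $W$ from Proposition~\ref{drift} with $\eta=e^{p_0-\gamma}/2$. Then
$$\cK^nW\le\eta^nW+C\sum_{j<n}\eta^j\,\cK^{n-1-j}\om^{N_0}\le C\,e^{n(P-\gamma)}\om^N.\qedhere$$
\end{proof}

A \emph{path} of length $n=n(e)\ge1$ is a sequence $e=(z_0,\dots,z_n)$ with $z_0=c$ and $f(z_k)=z_{k-1}$. Let $\varphi_{e,k}$ be the branch of $f^{-k}$ on $D(c,r_0)$ that sends $c$ to $z_k$, and put $\varphi_e=\varphi_{e,n}$. The \emph{complexity} of $e$ is
$$b(e)=\sum_{k=0}^n\om(z_k)\ge n+1 .$$
We call $e$ a \emph{return} if $z_n\in D(c,2r)$ and $z_k\notin D_0$ for $0<k<n$.

\begin{cor}\label{moments}
For $N\ge N_0$, the sum of $|\varphi_e'(c)|^t\,b(e)^N$ over all returns of length $n$ is at most $C_N(n+1)^Ne^{n(P-\gamma)}$.
\end{cor}

\begin{proof}
For a return, $|\varphi_e'(c)|\asymp|(f^n)'(z_n)|_\sigma^{-1}$. Also $b(e)^N\le(n+1)^{N-1}\sum_k\om(z_k)^N$. The term of index $k<n$ contributes at most $C\,\cK^k(\om^N\cK^{n-1-k}\cL_t\one)(c)$, and the term of index $n$ at most $C\,\cK^{n-1}\cL_t\om^N(c)$. By Propositions~\ref{drift} and~\ref{gap}, each is at most $Ce^{n(P-\gamma)}$.
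\end{proof}

\chapter{Regularity of Perron--Frobenius operators}

\section{The return operator}

Fix a $C^\infty$ function $\theta:\C\to[0,1]$, equal to $1$ on $D(c,r/2)$ and with compact support in $D(c,r)$. For a path $e$ put
$$p(e)=\theta(z_n)\prod_{0<k<n}(1-\theta(z_k)).$$
This is the probability of stopping at time $n$, if one stops at $z_k$ with probability $\theta(z_k)$. It vanishes unless $e$ is a return.

Let $\cH$ be the Banach space of bounded holomorphic functions on $D(c,4r)\times D(\bar c,4r)$. Write $\varphi^\dagger(y)=\overline{\varphi(\bar y)}$. For complex $t,s,\xi$ and a return $e$, define an operator on $\cH$ by
\begin{multline*}
T_eu(x,y)=p(e)\,e^{-ns}\bigl(\varphi_e'(x)\,(\varphi_e^\dagger)'(y)\bigr)^{t/2}\\
\times\exp\Bigl(\xi\sum_{k=1}^n\hat g\bigl(\varphi_{e,k}(x),\varphi_{e,k}^\dagger(y)\bigr)\Bigr)\,u\bigl(\varphi_e(x),\varphi_e^\dagger(y)\bigr).
\end{multline*}
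The power is the one that equals $|\varphi_e'(x)|^t$ on the diagonal $y=\bar x$. By \eqref{k48} and the choice of $r$, the values of $\hat g$ are defined. For other paths put $T_e=0$. The \emph{return operator} is
$$\cR=\cR_{\la,t,s,\xi}=\sum_eT_e .$$
Put $\xi_0=\gamma/(4\|\hat g\|_\infty)$. By Corollary~\ref{moments} the series converges in norm when $\re t\in T$, $\re s\ge P(\la,\re t)-\gamma/2$ and $|\xi|\le\xi_0$. By Lemma~\ref{disk} every $\varphi_e$ maps $D(c,8r)$ into $D(c,5r/2)$. So $\cR$ is compact.

\section{Continuation of inverse branches}

We now let the parameter leave $E$. A path survives for a distance inversely proportional to its complexity.

\begin{lem}\label{cont}
There is $C$ such that the following holds for all small $\e>0$. Let $\la_0\in E_U$, let $e$ be a path of $f_{\la_0}$, and put $\delta_k=\dist(z_k,\cP_{\la_0})$. Then the branches $\varphi_{e,k}$ extend to holomorphic functions $\varphi_{e,k}(\la,x)$ on $\{|\la-\la_0|\le\e/b(e)\}\times D(c,8r)$, with
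$$f_\la\circ\varphi_{e,k}=\varphi_{e,k-1},\qquad|\varphi_{e,k}(\la,x)-\varphi_{e,k}(\la_0,x)|\le C\e\,\delta_k .$$
\end{lem}

\begin{proof}
For $j\le k$ let $\phi_{j,k}$ be the branch of $f_{\la_0}^{-(k-j)}$ that sends $z_j$ to $z_k$. By \eqref{k48}, $|\phi_{j,k}'|\le48\delta_k/\delta_j$ on $D(z_j,\delta_j/2)$. With the motions based at $\la_0$, define
$$x_0=x,\qquad x_k=\Phi_\la\circ\phi_{k-1,k}\circ\Psi_\la^{-1}(x_{k-1}).$$
Then $f_\la(x_k)=x_{k-1}$. We show by induction that $x_k$ is defined and that $|x_k-z_k|\le\delta_k/1000$.

Suppose this holds for all indices below $k$. On $D(z_j,\delta_j/2)$ we have $\jb\cdot\,\ell(\cdot)\le C\om(z_j)\delta_j$ and $|\la-\la_0|\ell(\cdot)\le C\e$. Lemma~\ref{motion} therefore gives, for $1\le j\le k$,
$$|x_j-\phi_{j-1,j}(x_{j-1})|\le C|\la-\la_0|\bigl(\om(z_{j-1})+\om(z_j)\bigr)\delta_j ,$$
and both points lie in $D(z_j,\delta_j/2)$ if $\e$ is small. Now
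$$x_k-\phi_{0,k}(x)=\sum_{j=1}^k\Bigl(\phi_{j,k}(x_j)-\phi_{j,k}\bigl(\phi_{j-1,j}(x_{j-1})\bigr)\Bigr).$$
Hence $|x_k-\phi_{0,k}(x)|\le C|\la-\la_0|\,b(e)\,\delta_k\le C\e\delta_k$. Since $|\phi_{0,k}(x)-z_k|\le384(r/r_0)\delta_k\le\delta_k/2000$, the induction closes.

Finally, $\Psi_\la^{-1}(x_{k-1})\notin S(f_{\la_0})$, so $x_{k-1}\notin S(f_\la)$. As $x_k$ is continuous in $(\la,x)$, it is holomorphic by the implicit function theorem.
\end{proof}

Let $T_e(\la)$ be the operator built from the continued branches, with $p(e)$ evaluated at the points $z_k(\la)=\varphi_{e,k}(\la,c)$. It is understood to be zero when this factor vanishes. We fix $\e$ small compared with $r$, and put
$$\varrho(e)=\frac{\e}{2b(e)^2}.$$
The symbol $\partial^\alpha$ denotes derivatives in the $2d$ real coordinates of $\la$.

\begin{lem}\label{deriv}
On the ball $|\la-\la_0|\le\varrho(e)$ the function $T_e(\la)$ is $C^\infty$. It vanishes identically unless $e$ is a return. For bounded $t$,
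$$\|\partial^\alpha T_e(\la)\|\le C_\alpha\,b(e)^{2|\alpha|}\,|\varphi_e'(c)|^{\re t}\,e^{-n\re s+n|\xi|\|\hat g\|_\infty}.$$
\end{lem}

\begin{proof}
Write $b=b(e)$. Suppose that $z_k(\la)\in D(c,2r)$ for some $\la$ with $|\la-\la_0|\le\e/b$. Then $\delta_k$ is bounded, so $|z_k(\la)-z_k|<r/4$ on that whole ball. This has two consequences. First, $p(e)$ vanishes identically unless $e$ is a return. Second, Cauchy's estimates give $|\partial^\alpha\theta(z_k(\la))|\le C_\alpha b^{|\alpha|}$ for every $k$, if $|\la-\la_0|\le\varrho(e)$. Since $p(e)$ is a product of $n\le b$ factors with values in $[0,1]$, we obtain $|\partial^\alpha p(e)|\le C_\alpha b^{2|\alpha|}$.

Let $e$ be a return. For $|\la-\la_0|\le\e/b$ the map $\varphi_e(\la,\cdot)$ sends $D(c,8r)$ into $D(c,3r)$. So $0<|\varphi_e'(\la,x)|\le1$ for $x\in D(c,4r)$. The upper bound in Lemma~\ref{growth} and Koebe's theorem give $\log|\varphi_e'(\la_0,x)|\ge-Cb$. By the Borel--Carath\'eodory inequality in $\la$, and Koebe's theorem in $x$,
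$$|\log\varphi_e'(\la,x)-\log\varphi_e'(\la_0,c)|\le C\qquad\text{for }|\la-\la_0|\le2\varrho(e).$$

Now use the parameter $\la$ in the branches evaluated at $x$, and an independent parameter $\overline{\la'}$ in the branches evaluated at $\bar y$. Apart from the factor $p(e)$, the operator becomes holomorphic in $(\la,\la')$ on a product of two balls of radius $2\varrho(e)$. Its norm there is at most $C|\varphi_e'(c)|^{\re t}e^{-n\re s+n|\xi|\|\hat g\|_\infty}$. Cauchy's estimates and the Leibniz rule finish the proof.
\end{proof}

\section{Whitney's conditions}

For $\la\in E_U$ put
$$\cR^{(\alpha)}(\la)=\sum_e\partial^\alpha T_e(\la),$$
where the sum is over the paths of $f_\la$. Thus $\cR^{(0)}=\cR$.

\begin{prop}\label{whitney}
Let $\la_0,\la_1\in E_U$ and $t_0\in T$, and let $s_0\ge P(\la_i,t_0)-\gamma/2$ for $i=0,1$. Suppose that $\re t\ge t_0$, that $t$ is bounded, that $\re s\ge s_0$ and that $|\xi|\le\xi_0$. Then the series $\cR^{(\alpha)}(\la_i)$ converge uniformly, and for all $\alpha$ and $m\ge0$,
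$$\Bigl\|\cR^{(\alpha)}(\la_1)-\sum_{|\beta|\le m}\cR^{(\alpha+\beta)}(\la_0)\frac{(\la_1-\la_0)^\beta}{\beta!}\Bigr\|\le C_{\alpha,m}|\la_1-\la_0|^{m+1}.$$
\end{prop}

\begin{proof}
For a path $e$ of $f_{\la_0}$ or $f_{\la_1}$, put $M(e)=|\varphi_e'(c)|^{t_0}e^{-n(s_0-\gamma/4)}$ if $e$ is a return, and $M(e)=0$ otherwise. Lemma~\ref{deriv} and Corollary~\ref{moments} give
\begin{equation}\label{M}
\|\partial^\alpha T_e\|\le C_\alpha M(e)b(e)^{2|\alpha|},\qquad\sum_eM(e)b(e)^N\le C_N\quad\text{for all }N .
\end{equation}
This proves the convergence.

Let $\delta=|\la_1-\la_0|$. Call a path $e_0$ of $f_{\la_0}$ and a path $e_1$ of $f_{\la_1}$ \emph{linked} if one is the continuation of the other along the segment $[\la_0,\la_1]$, and $\varrho(e_i)\ge\delta$ for at least one $i$. Here each complexity is computed at the path's own parameter. Continuation is unique, so each path is linked to at most one other.

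For a linked pair, $T_{e_0}$ and $T_{e_1}$ are germs of a single smooth function near the segment. By Taylor's formula, the pair contributes at most $C\delta^{m+1}M(e_i)b(e_i)^{2(|\alpha|+m+1)}$ to the left-hand side, where $\varrho(e_i)\ge\delta$.

A path $e$ that is not linked has $\varrho(e)<\delta$, by Lemma~\ref{cont}. Thus $1\le2\delta b(e)^2/\e$. Each of its terms is bounded by
$$C\delta^{|\beta|}M(e)b(e)^{2(|\alpha|+|\beta|)}\le C\delta^{m+1}M(e)b(e)^{2(|\alpha|+m+1)},\qquad|\beta|\le m .$$
Summing with the help of \eqref{M} completes the proof.
\end{proof}

\chapter{Regularity of pressure, dimension and Gibbs states}

\section{The renewal equation}

In this section $t\in T$, $s\ge P(\la,t)-\gamma/2$ and $\xi\in[-\xi_0,\xi_0]$ are real. On the diagonal, $\cR$ acts as a positive operator on functions on $Y=\overline D(c,3r)$.

Suppose first that $\xi=0$. Then $\cR$ is the transfer operator of a system of uniform contractions, with summable weights of uniformly bounded distortion. The Ruelle--Perron--Frobenius theorem (see \cite[Chapter 2]{MdU}) provides $\chi>0$, a positive function $\psi$ and a probability measure $\nu$ on $Y$ such that
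$$\chi^{-j}\cR^ju\to\psi\int u\,d\nu$$
uniformly, for all Lipschitz $u$. The operator $\cR$ is compact on $\cH$, and an element of $\cH$ is determined by its restriction to the diagonal over $Y$. Therefore $\chi$ is an algebraically simple eigenvalue on $\cH$, and the rest of the spectrum has smaller modulus.

Let $v$ be either of the functions $\one$ and $\jb\cdot^{-t}$. With $S_ng=\sum_{k<n}g\circ f^k$, put
$$Z_n(w)=\sum_{z\in f^{-n}(w)}|(f^n)'(z)|_\sigma^{-t}e^{\xi S_ng(z)}v(z),\qquad G=\sum_{n\ge0}e^{-ns}Z_n .$$

\begin{lem}\label{renewal}
Suppose that $\cR$ has a continuous positive eigenfunction on $Y$ with eigenvalue $\chi$. Then, for every $w\in X$, we have $G(w)<\infty$ if and only if $\chi<1$.
\end{lem}

\begin{proof}
For every path,
\begin{equation}\label{stop}
1=\sum_{j=1}^np(z_0,\dots,z_j)+\prod_{k=1}^n(1-\theta(z_k)).
\end{equation}
The preimages of $x\in Y$ are the points $\varphi_e(x)$. Inserting \eqref{stop} into the series shows that $\tilde G=\jb\cdot^{-t}G$ satisfies $\tilde G=H+\cR\tilde G$ on $Y$, where $H$ collects the term $n=0$ and the terms with the last product in \eqref{stop}. Since every return has positive length, iteration gives $\tilde G=\sum_j\cR^jH$.

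The function $H$ is bounded below by its first term. It is bounded above by Proposition~\ref{gap} and bounded distortion, because the last product vanishes when some $z_k\in D_0$. Hence $G\asymp\sum_j\chi^j$ on $Y$.

For general $w\in X$, apply \eqref{stop} to the backward orbits of $w$. This writes $G(w)$ as a finite quantity plus a linear combination of values of $G$ on $Y$. The coefficients are non-negative and summable by Proposition~\ref{gap}. They are not all zero, since $w$ has an iterated preimage in $D_0$.
\end{proof}

For $\xi=0$ the eigenvalue $\chi$ is continuous and strictly decreasing in $s$. Lemma~\ref{renewal} with $v=\one$ gives
\begin{equation}\label{sign}
\chi>1,\quad\chi=1,\quad\chi<1\qquad\text{according as}\qquad s<P,\quad s=P,\quad s>P .
\end{equation}
The choice $v=\jb\cdot^{-t}$ shows that the spherical sums of Fact~\ref{bkz} have upper growth rate $P$ as well. So $P=P^*$. The spherical sum is at most $\jb w^t\cL_t^n\one(w)$, and its growth rate is a limit for some $w\in X$. By \eqref{harnack}, \emph{the upper limit defining $P$ is a limit for every $w\in X$}.

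\section{Smoothness of the pressure}

\begin{lem}\label{contP}
The function $P$ is continuous on $E_U\times\operatorname{int}T$.
\end{lem}

\begin{proof}
By convexity in $t$ it suffices to fix $t$. Suppose that $\la_k\to\la$ in $E_U$ and $P(\la_k,t)\to P_\infty\ne P(\la,t)$. Choose $s$ strictly between these two numbers and within $\gamma/4$ of the larger one. Proposition~\ref{whitney} with $\alpha=0$ and $m=0$ shows that $\cR_{\la_k,t,s,0}\to\cR_{\la,t,s,0}$ in norm. So the leading eigenvalues converge, which contradicts \eqref{sign}.
\end{proof}

Fix $t^*\in\operatorname{int}T$ and put $s^*=P(\la^*,t^*)$. Let $V$ be a small polydisk about $(t^*,s^*,0)$. By Lemma~\ref{contP} we may shrink $U$ so that Proposition~\ref{whitney} applies on $V$ to all $\la_0,\la_1\in E_U$. It says that $(\cR^{(\alpha)})$ is a Whitney jet of infinite order on the compact set $E_U$. Its values lie in the Banach space of bounded holomorphic maps from $V$ to the bounded operators on $\cH$.

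Whitney's extension theorem \cite{Wh} states that such a jet is the jet of a $C^\infty$ function on the ambient space. Its proof applies without change to values in a Banach space. Thus $\la\mapsto\cR_\la$ extends from $E_U$ to a $C^\infty$ map on $\C^d$.

At $(\la^*,t^*,s^*,0)$ the number $1$ is a simple isolated eigenvalue. It continues to an eigenvalue $\chi(\la,t,s,\xi)$ that is $C^\infty$ in all variables and holomorphic in $(t,s,\xi)$. At the base point, first order perturbation theory gives
\begin{equation}\label{first}
\partial_s\chi=-\int n(e)\,d\mathfrak m,\quad
\partial_t\chi=\int\log|\varphi_e'(x)|\,d\mathfrak m,\quad
\partial_\xi\chi=\int\sum_{k=1}^{n(e)}g(\varphi_{e,k}(x))\,d\mathfrak m .
\end{equation}
Here $\mathfrak m$ is the probability measure on pairs $(e,x)$ given by
$$d\mathfrak m=p(e)\,e^{-n(e)s^*}|\varphi_e'(x)|^{t^*}\psi(\varphi_e(x))\,d\nu(x).$$
In particular $\partial_s\chi<0$ and $\partial_t\chi<0$. By the implicit function theorem, the equation $\chi=1$ has a local solution
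$$s=\tilde P(\la,t,\xi),$$
which is $C^\infty$ in all variables and holomorphic in $(t,\xi)$.

For $\la\in E$ and real $(t,s,\xi)$ near the base point, the eigenvalue is real. The eigenfunction, normalized at $c$, is real and remains positive on $Y$. Lemma~\ref{renewal} therefore gives, for every $w\in X$,
\begin{equation}\label{ptilde}
\tilde P(\la,t,\xi)=\limsup_{n\to\infty}\frac1n\log Z_n(w).
\end{equation}
In particular $P(\la,t)=\re\tilde P(\la,t,0)$ for $\la\in E$ near $\la^*$. Since $\la^*$ and $t^*$ were arbitrary, $P$ is smooth on $E\times(1,\infty)$ and real-analytic in $t$. By \eqref{first}, $\partial_tP<0$.

\section{The hyperbolic dimension}

Since $P=P^*$, Fact~\ref{bkz} shows that $h(\la)\in(1,2]$ is the unique zero of $P(\la,\cdot)$. The implicit function theorem, applied to $\re\tilde P(\la,t,0)$, shows that $h$ is smooth on $E$.

\begin{lem}
For $\la\in E$ we have $h(\la)<2$.
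\end{lem}

\begin{proof}
Suppose that $P(\la,2)=0$, and take $t=2$. Then $\cL_2$ is the transfer operator of the $\sigma$-area $dA/\jb z^2$. The set of points that first enter $D_0$ at time $n$ has $\sigma$-area $\int_{D_0}\cK^n\one$. By Proposition~\ref{gap} these areas have a finite sum. But $X$ has infinite $\sigma$-area, so the set $F$ of points of $X$ that never enter $D_0$ has positive area.

Every point of $F$ has an iterated preimage in $D_0$. Hence $F$ is covered by the forward images of the set $F'$ of points of $D_0$ that never return to $D_0$. So $F'$ has positive area. The sets $D_0\cap f^{-n}(F')$ are pairwise disjoint, and thus $\sum_n\cL_2^n\one_{D_0}$ is integrable over $F'$.

Splitting each backward orbit at its last visit to $D_0$ and using Proposition~\ref{gap}, we get $\sum_n\cL_2^n\one\le C\sum_n\cL_2^n\one_{D_0}$ on $D_0$. The left-hand side is therefore finite somewhere. This contradicts Lemma~\ref{renewal}, since $\chi=1$ at $s=0$.
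\end{proof}

\section{Gibbs states}

Take $\la=\la^*$, $t=t^*$ and $v=\one$, and put $\bar g=\partial_\xi\tilde P(\la,t,0)$. Let $a>0$. In $\cL_t^n\one(w)$, the preimages with $S_ng(z)>n(\bar g+a)$ have total weight at most $e^{-n\xi(\bar g+a)}Z_n(w)$, for every $\xi>0$. By \eqref{ptilde}, for small $\xi$ this is exponentially smaller than $\cL_t^n\one(w)=e^{nP+o(n)}$. The same holds, with $\xi<0$, for the preimages with $S_ng(z)<n(\bar g-a)$. Hence
\begin{equation}\label{mean}
\lim_{n\to\infty}\int g\,d\nu_n=\partial_\xi\tilde P(\la,t,0).
\end{equation}

Identify $\hat\C$ with the unit sphere in $\mathbb R^3$. The polynomials in the three coordinates are dense in $C(\hat\C)$, and one value of $\e_g$, hence of $r$, serves for all of them. By \eqref{first}, for these functions $\bar g=\int g\,d\mu$, where
$$\mu=\frac1{\int n(e)\,d\mathfrak m}\int\sum_{k=1}^{n(e)}\delta_{\varphi_{e,k}(x)}\,d\mathfrak m(e,x)$$
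is a probability measure on $\C$. So $\nu_n\to\mu$ weakly on $\hat\C$, and therefore on $\C$, whatever $w$ is. Since $\nu_n-f_*\nu_n$ has total variation at most $2/n$, the limit $\mu=\mu_{\la,t}$ is invariant.

The argument for \eqref{mean} applies to every real-analytic $g$ and at all nearby $(\la,t)\in E\times(1,\infty)$. It gives
$$\int g\,d\mu_{\la,t}=\re\,\partial_\xi\tilde P(\la,t,0),$$
and the right-hand side is $C^\infty$. The proof of Theorem~\ref{main} is complete.\qed

\chapter{The exponential and sine families}

\section{Real exponential maps}

\begin{cor}\label{exp}
For $f_\la(z)=\la e^z$ the function $h$ is $C^\infty$ on $(1/e,\infty)$. The pressure and the Gibbs averages of real-analytic observables are $C^\infty$ on $(1/e,\infty)\times(1,\infty)$.
\end{cor}

\begin{proof}
The orbit of the singular value $0$ satisfies $a_{n+1}-a_n\ge1+\log\la>0$ and $\log a_{n+1}=a_n+\log\la$. So every compact subinterval of $(1/e,\infty)$ is settled.
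\end{proof}

\section{The sine family}

From now on $f_\la(z)=\la\sin z$. The singular values are $\pm\la$, and their orbits are symmetric. Put
$$a_n(\la)=f_\la^n(\la),\qquad y_n=|\im a_n|,\qquad I=\{\la:a_n(\la)\to\infty\}.$$
If $\la\in I$, then $y_n\to\infty$. Also $|\la|\ge1$, because otherwise the fixed point $0$ attracts the critical values.

\begin{thm}\label{sine}
\begin{enumerate}
\item The area of $D(0,R)\setminus I$ is $O(R\log R)$. For almost every $\la\in I$ the critical values escape at full speed, and so $1<h(\la)<2$.
\item For every $\la_0\in I$ we have $\limsup_{\la\to\la_0}h(\la)=2$. In particular $h$ is discontinuous at almost every point of $I$.
\item For all $R,\e>0$ there is a compact set $E\subset I$ such that $(I\cap D(0,R))\setminus E$ has area less than $\e$ and all conclusions of Theorem~\ref{main} hold on $E$. In particular $h$ coincides on $E$ with a $C^\infty$ function.
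\end{enumerate}
\end{thm}

The area estimate is the parameter counterpart of McMullen's theorem \cite{McM1}, and what matters for us is the speed. Part (2) uses the familiar appearance of quadratic dynamics near an active critical point \cite{McM2}. We need two lemmas.

Say that step $k$ is \emph{slow} if $y_k<|a_k|/\log|a_k|$. If $y_k\to\infty$ and only finitely many steps are slow, then \eqref{speed} holds with $\rho=1$, because $\log|a_{k+1}|=y_k+O(1)$.

A \emph{chart of level $n$ and radius $\varrho$ at $\la$} is a holomorphic map $F$ on $D(u_0,\varrho)$, where $u_0=a_n(\la)$, such that
$$F(u_0)=\la,\qquad a_n\circ F=\mathrm{id},\qquad|F|\ge\tfrac12,\qquad|F'/F|\le\tfrac1{10}.$$
By Koebe's theorem the disk $D_F=D(\la,\varrho|F'(u_0)|/8)$ lies in $F(D(u_0,\varrho/2))$.

\begin{lem}\label{excl}
For $0<\varrho\le1$ there is $C$ with the following property. Let $F$ be a chart of level $n$ and radius $\varrho$ at $\la$, with $y=y_n(\la)\ge C$. Then, outside a subset of $D_F$ of relative area at most $C/y$, no step $k>n$ is slow and $y_k\to\infty$.
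\end{lem}

\begin{proof}
Consider any chart $F_1$ of level $k$ and radius between $\varrho/2$ and $1$, at a parameter $\la_1$ where $y_k$ is large. The function
$$L(u)=\log a_{k+1}(F_1(u))=\log F_1(u)+\log\sin u$$
has derivative within $1/5$ of a constant $\pm i$. So $L$ is bi-Lipschitz, with image containing a disk of radius $\varrho/3$ about $\log a_{k+1}(\la_1)$. Also $|a_{k+1}|\ge e^{y_k}/5$. This has three consequences.

First, step $k+1$ is slow only where $|\sin\im L|\le C/y_k(\la_1)$. By bounded distortion this occurs on a proportion at most $C/y_k(\la_1)$ of $D_{F_1}$. Second, $F_1\circ L^{-1}\circ\log$ is a chart of level $k+1$ and radius $1$ at $\la_1$, whose disk is smaller than $D_{F_1}$. Third, if step $k+1$ is not slow at $\la_1$, then $y_{k+1}\ge2y_k$.

Let $G_k$ be the set of parameters in $D_F$ for which none of the steps $n+1,\dots,k$ is slow. At each point of $G_n=D_F$, a restriction of $F$ is a chart of radius $\varrho/2$. By induction, every point of $G_k$ has $y_k\ge2^{k-n}(y-1)$ and carries a chart of level $k$ whose disk lies in a fixed multiple of $D_F$. By Besicovitch's covering theorem, $G_k\setminus G_{k+1}$ has area at most $C2^{n-k}y^{-1}$ times that of $D_F$. Sum over $k\ge n$.
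\end{proof}

\begin{lem}\label{blow}
Let $\la_0\in I$. There are an integer $j\ge1$, radii $r_k\to0$ and numbers $c_k$ of modulus one such that, uniformly for $\la=\la_0+r_k\zeta$ with $|\zeta|\le5$,
$$\max_{m<k}|a_m(\la)-a_m(\la_0)|\to0,\qquad a_k(\la)-a_k(\la_0)=c_k\zeta^j+o(1).$$
\end{lem}

\begin{proof}
Let $\Omega$ be a simply connected domain containing $\la_0$ and $1/2$, on which a branch of $\log(\la/\la_0)$ vanishing at $\la_0$ is bounded by some $M$. Write $b_m=a_m(\la_0)$. As $m\to\infty$, uniformly for $\la\in\Omega$ and $z\in D(b_m,M+2)$,
\begin{equation}\label{logf}
\log\frac{f_\la(z)}{b_{m+1}}=\log\frac\la{\la_0}\pm i(z-b_m)+o(1).
\end{equation}
So for $m\ge m_0$ a branch of $f_\la^{-1}$ maps $D(b_{m+1},M+1)$ into $D(b_m,M+1)$ with derivative at most $1/2$. Composing these contractions gives holomorphic functions $z_m:\Omega\to\overline D(b_m,M+1)$ with $f_\la(z_m(\la))=z_{m+1}(\la)$ and $z_m(\la_0)=b_m$. Their derivatives are uniformly bounded near $\la_0$.

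Put $\Delta_m=a_m-z_m$. Since $a_m(1/2)\to0$, the function $\Delta_{m_0}$ is not identically zero. Write $\Delta_{m_0}(\la)=\alpha(\la-\la_0)^j(1+o(1))$ with $\alpha\ne0$. Let
$$A_k(\la)=\prod_{m_0\le m<k}f_\la'(z_m(\la)),$$
and define $r_k$ by $|\alpha A_k(\la_0)|r_k^j=1$. The factors of $A_k(\la_0)$ tend to infinity, so $kr_k\to0$. Also $|A_m'/A_m|\le Cm$ near $\la_0$. Hence, for $|\zeta|\le5$,
$$A_k\Delta_{m_0}=c_k\zeta^j(1+o(1)),\qquad\sum_{m_0\le m<k}|A_m\Delta_{m_0}|\to0 .$$
As long as $|\Delta_m|\le1$ we have $\Delta_{m+1}=f_\la'(z_m)\Delta_m(1+O(\Delta_m))$. By induction $\Delta_m=A_m\Delta_{m_0}(1+o(1))$ for $m_0\le m\le k$. Since $z_m(\la)-b_m=O(r_k)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sine}]
(1) The identity is a chart of level $0$ and radius $1$ at every $\la$ with $|\la|\ge11$. Lemma~\ref{excl} bounds the relative area of the complement of $I$ in $D(\la,1/8)$ by $C/|\im\la|$. Summing gives $O(R\log R)$.

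Now let $\la_0\in I$. By Lemma~\ref{blow}, for large $k$ there is a chart $F$ of level $k$ at $\la_0+r_k$, with radius depending only on $j$ and with $|F'|\asymp r_k$. By Lemma~\ref{excl}, escape at full speed occurs on a definite proportion of a disk about $\la_0$ of radius comparable to $r_k$. So the set of $\la\in I$ for which \eqref{speed} fails contains none of its density points, and it has area zero. A single parameter satisfying \eqref{speed} is a settled set, so Theorem~\ref{main} gives $1<h<2$ there.

(2) By Shishikura's theorem \cite{Sh} there is a polynomial $z^2+\kappa$ with hyperbolic sets of dimension arbitrarily close to $2$. Let $w_k\in\pi/2+2\pi\mathbb Z$ be a critical point within $2\pi$ of $|a_{k+1}(\la_0)|$. Put
$$B_k(\la)=-\frac\la2\,(f_\la^{k+1})'(\la).$$
The escaping orbit $(a_m(\la_0))$ contains no critical point. So by Lemma~\ref{blow}, $B_k\to\infty$ uniformly for $\la=\la_0+r_k\zeta$ with $|\zeta|\le5$. The same lemma gives
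$$\log\frac{a_{k+1}(\la)}{a_{k+1}(\la_0)}=\pm ic_k\zeta^j+o(1).$$
The principal logarithm of $w_k/a_{k+1}(\la_0)$ has modulus less than $4$ for large $k$. By Rouch\'e's theorem there is a parameter $\la_k$ in this disk with
$$a_{k+1}(\la_k)=w_k+\kappa/B_k(\la_k).$$

Write $f=f_{\la_k}$ and $B=B_k(\la_k)$. The inverse branch of $f^{k+1}$ along $a_0,\dots,a_{k+1}$ is univalent on $D(a_{k+1},1)$. Indeed, the late steps are strong contractions, and the finitely many early points stay away from the critical points. Since $f(w_k+u)=\la_k\cos u$, Koebe's theorem gives
$$B\bigl(f^{k+2}(w_k+z/B)-w_k\bigr)\longrightarrow z^2+\kappa$$
locally uniformly in $\C$. Hyperbolic sets persist under small perturbations, and their dimension varies continuously \cite{Sh}. Hence $h(\la_k)\to2$.

(3) By (1) and Egorov's theorem, \eqref{speed} holds uniformly on a compact subset $E$ of $I\cap D(0,R)$ whose complement in that set has area less than $\e$. This set is settled, and Theorem~\ref{main} applies.
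\end{proof}

\end{document}
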